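\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title[BiLipschitz homogeneous geodesic spaces]{BiLipschitz homogeneous geodesic spaces that are not manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C23; 53C17; 30L05; 54F50; 51F30}
\keywords{biLipschitz homogeneity; Berestovski\u\i's Theorem; Carnot-Carath\'eodory distances; Menger curve; Gromov--Hausdorff limits}

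\begin{document}

\begin{abstract}
By theorems of Montgomery--Zippin and Berestovski\u\i, a compact geodesic space of finite topological dimension with a transitive group of isometries is a manifold with a Carnot-Carath\'eodory distance. In this paper we prove that even the topological part of this statement fails for biLipschitz maps. The Menger curve carries a geodesic distance for which a family of uniformly biLipschitz homeomorphisms is transitive. This distance is nowhere doubling.

We show that such examples are abundant. Every compact geodesic space is a Gromov--Hausdorff limit of them, and it is a limit with bounded biLipschitz constants if and only if it is itself biLipschitz homogeneous.

As consequences, we determine which compact one-dimensional spaces admit a biLipschitz homogeneous geodesic distance, we obtain non-manifold examples in every topological dimension, and we approximate all compact homogeneous sub-Finsler manifolds by such examples with a universal constant.
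\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The problem behind this paper is the following. Let $X$ be a compact geodesic space of finite topological dimension. Suppose that every point of $X$ can be moved to every other point by a biLipschitz homeomorphism of $X$. Is $X$ a manifold? How much of Carnot-Carath\'eodory geometry does this hypothesis force?

For isometries the answer is complete and has two parts. The first is topological: by the solution of Hilbert's fifth problem, $X$ is a manifold, namely a quotient of a Lie group \cite{MZ}. The second is Berestovski\u\i's Theorem: the distance is an invariant sub-Finsler Carnot-Carath\'eodory distance \cite{Ber}. This characterization is one of the main reasons to study such distances with arbitrary norms. Their limits, also for Lipschitz vector fields, are the subject of the work of Antonelli, Le Donne and Nicolussi Golo \cite{ALN}, which is our starting point. In particular, on a Lie group, converging left-invariant structures with a bracket-generating limit have converging distances \cite[Theorem 1.6]{ALN}.

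The biLipschitz problem was put forward by Le Donne \cite{LD11}, as an analogue of Hilbert's fifth problem and of the Bing--Borsuk conjecture. He recovered a Carnot-Carath\'eodory distance, up to local biLipschitz equivalence, when the maps come from a Lie group action. He also proved that biLipschitz homogeneous geodesic surfaces are locally doubling \cite{LDd}. In both results the space is a manifold by assumption. Further results assume that the space is doubling and has unique tangents \cite{LDt}, or that a uniformly biLipschitz group acts transitively, see \cite{Fre}.

The non-manifold examples that we know from the literature lack one of our hypotheses. Cantor groups are not geodesic. Infinite products of circles have infinite topological dimension, and so do the convex Hilbert cubes that Hohti proved to be biLipschitz homogeneous \cite{Hoh}. We show that the topological part of the isometric theory fails already in dimension one.

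\medskip
Two definitions are needed to state the result.

\begin{definition}[Homogeneity]\label{def:hom}
A metric space $X$ is \emph{biLipschitz homogeneous} if its biLipschitz homeomorphisms act transitively. For $K\ge1$, it is \emph{$K$-homogeneous} if there is $o\in X$ such that every $y\in X$ is mapped to $o$ by some $K$-biLipschitz homeomorphism of $X$.
\end{definition}

In a $K$-homogeneous space, any two points are related by a $K^2$-biLipschitz homeomorphism. A compact biLipschitz homogeneous space is $K$-homogeneous for some $K$, see Lemma~\ref{lem:baire}.

\begin{definition}[Approximation]\label{def:approx}
A map $\pi:X\to Z$ between metric spaces is an \emph{$\varepsilon$-approximation} if every point of $Z$ is within distance $\varepsilon$ of a point of $\pi(X)$, and
\[
d_Z(\pi x,\pi x')\le d_X(x,x')\le d_Z(\pi x,\pi x')+\varepsilon,\qquad\text{for all $x,x'\in X$}.
\]
\end{definition}

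In this case the Gromov--Hausdorff distance between $X$ and $Z$ is at most $2\varepsilon$. A \emph{gauge} is a nondecreasing function $h:(0,\infty)\to(0,\infty)$, and $\mathcal H^h$ is the associated Hausdorff measure. Our main theorem, proved at the end of Section~\ref{sec:limits}, is the following.

\begin{theorem}\label{thm:main}
Let $Z$ be a compact geodesic space, let $h$ be a gauge, let $K\ge300$, and let $\varepsilon>0$. Assume that $\varepsilon\ge 25\diam(Z)/K$, or that $Z$ is $(K/300)$-homogeneous. Then there is a compact geodesic space $X$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $X$ is $K$-homogeneous.
\item $X$ is homeomorphic to the Menger curve.
\item $\mathcal H^h(X)>0$, and every nonempty open subset of $X$ has infinite Hausdorff dimension. In particular, no such subset is doubling.
\item There is an $\varepsilon$-approximation $X\to Z$.
\end{enumerate}
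\end{theorem}

Some comments are in order. Items (i) and (ii) answer the opening question in the negative, with an absolute constant. Item (iii) shows that the doubling theorem of \cite{LDd} does not extend from surfaces to spaces of smaller topological dimension. Indeed, homogeneity gives no bound at all on the metric entropy. By item (iv), the shape of $X$ above the scale $\diam(X)/K$ is essentially arbitrary, whereas the isometrically homogeneous compact spaces form a closed class for the Gromov--Hausdorff topology.

We stress what the theorem does not give. Our spaces have infinite Hausdorff dimension, and the construction does not produce manifolds. The corresponding questions are recorded in Remark~\ref{rem:open}.

\medskip
We turn to the idea of the proof. The space $X$ is an inverse limit of finite metric graphs, which in general are not homogeneous. We replace homeomorphisms by relations that lift paths in both directions, with speed multiplied by at most $K$. The error of such a relation is the inner diameter $\eta$ of its fibers.

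The main step, Proposition~\ref{prop:thick}, reduces the errors of finitely many relations at once. A point of the new space is a point of the old one together with a choice of an image under each relation and under each inverse. The images are measured with weight $1/K$, so the new space is only about $\eta/K$ thicker than the old one. Each relation is then replaced by the rule ``exchange the point with its chosen image''. This rule still lifts paths with constant $K$. It leaves only the other choices undetermined, so its error is of order $\eta/K$.

The difficulty is that this step creates new points, which must be moved to the base point as well. To handle them, we force the chosen image to equal the base point on suitable balls. Such a constraint would obstruct the lifts in the opposite direction. We avoid this by listing every relation twice and adding one coordinate that allows either copy of the constraint to be switched off. Finally, Proposition~\ref{prop:graph} replaces the new space by a graph. The errors decrease geometrically, the relations converge to biLipschitz homeomorphisms, and a theorem of Anderson identifies the limit.

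Some ingredients have well-known relatives. Inverse limits of metric graphs are used in \cite{Laa,CK}. Lifting paths with controlled speed is a basic property of Lipschitz quotients \cite{BJLPS}. Spaces of sequences whose consecutive terms lie in a relation go back at least to \cite{Mah}. Gaining homogeneity from further coordinates of geometrically decreasing size is also the mechanism in Hohti's cubes \cite{Hoh}.

\medskip
We record two consequences, which are proved in Section~\ref{sec:examples}. The first one says that the examples are dense in the whole class.

\begin{theorem}[Limits of homogeneous curves]\label{thm:closure}
Every compact geodesic space $Z$ is a Gromov--Hausdorff limit of biLipschitz homogeneous geodesic Menger curves. These can be taken $K$-homogeneous with one and the same $K$ if and only if $Z$ is biLipschitz homogeneous. If $Z$ is isometrically homogeneous, one can take $K=300$.
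\end{theorem}

The second one settles the topological problem in dimension one and gives examples in all other dimensions.

\begin{theorem}[Topological types]\label{thm:types}
A compact metrizable space of topological dimension one admits a compatible biLipschitz homogeneous geodesic distance if and only if it is a circle or the Menger curve. Moreover, for every $n\ge1$ there is a compact $300$-homogeneous geodesic space of topological dimension $n$ that is not locally contractible, and hence is not a manifold.
\end{theorem}

The paper is organized as follows. Section~\ref{sec:corr} introduces the relations that replace biLipschitz maps. Section~\ref{sec:steps} contains the two constructions that improve them. In Section~\ref{sec:limits} we iterate these constructions and prove Theorem~\ref{thm:main}. Section~\ref{sec:examples} contains the consequences, including those for Carnot-Carath\'eodory structures. The Appendix collects two compactness lemmas.

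\section{Correspondences that lift paths}\label{sec:corr}

In this section we define an approximate form of homogeneity, see Definition~\ref{def:H}. We then show how to make lifts stationary near a point, see Lemma~\ref{lem:freeze}, and we give the two cases from which the construction will start, see Lemma~\ref{lem:start}.

\subsection{Approximate homogeneity}

Paths are defined on compact intervals, possibly degenerate. Open and closed balls are denoted by $B(x,r)$ and $\bar B(x,r)$. A set $A$ has \emph{inner diameter at most $\ell$} if any two of its points are joined by a path in $A$ of length at most $\ell$. In a geodesic space, $\bar B(x,r)$ is the closure of $B(x,r)$ and has inner diameter at most $2r$.

For $R\subset X\times X$ we write $R[x]:=\{z:(x,z)\in R\}$ and $R^{-1}:=\{(z,x):(x,z)\in R\}$. The sets $R[x]$ are the \emph{fibers} of $R$.

\begin{definition}[Correspondence]\label{def:corr}
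Let $X$ be a compact geodesic space, $K\ge1$ and $\eta\ge0$. A \emph{lift} through $R\subset X\times X$ of a path $\gamma$ is a path $\sigma$ with $(\gamma(t),\sigma(t))\in R$ for all $t$. We say that $R$ \emph{lifts paths with constant $K$} if every $1$-Lipschitz path has a $K$-Lipschitz lift. We say that $R$ is a \emph{$(K,\eta)$-correspondence} if both $R$ and $R^{-1}$ lift paths with constant $K$ and have fibers of inner diameter at most $\eta$.

Given $V\subset X$ and $o\in X$, we say that $R$ \emph{sends $V$ to $o$} if every $1$-Lipschitz path $\gamma$ has a $K$-Lipschitz lift $\sigma$ such that $\sigma(t)=o$ whenever $\gamma(t)\in V$.
\end{definition}

No initial point is prescribed for the lifts. By rescaling time, $L$-Lipschitz paths have $KL$-Lipschitz lifts. Lifting constant paths shows that all fibers are nonempty, and that $V\times\{o\}\subset R$ if $R$ sends $V$ to $o$. Lifting geodesics shows that, for $(x,z)$ and $(x',z')$ in a $(K,\eta)$-correspondence,
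\begin{equation}\label{eq:coarse}
d(z,z')\le K\,d(x,x')+2\eta,\qquad d(x,x')\le K\,d(z,z')+2\eta .
\end{equation}

A \emph{metric graph} is a finite connected graph with positive edge lengths and the associated path distance. A \emph{segment} is a closed subinterval of an edge, or a point. A subset of a finite product of metric graphs is \emph{polyhedral} if it is a finite union of products of segments. This class is stable under finite unions and intersections. In a metric graph, closed balls and complements of open balls are polyhedral.

\begin{definition}[Property $\HH$]\label{def:H}
A pointed compact geodesic space $(X,o)$ has \emph{property $\HH(K,\eta,\rho)$} if for every $y\in X$ there is a $(K,\eta)$-correspondence that sends $\bar B(y,\rho)$ to $o$. If $X$ is a metric graph and the correspondences can be chosen polyhedral, we say that $(X,o)$ has \emph{polyhedral property $\HH(K,\eta,\rho)$}.
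\end{definition}

The property persists if $K$ or $\eta$ is increased, or if $\rho$ is decreased.

\subsection{Stationary lifts}

\begin{lemma}\label{lem:freeze}
Let $R\subset X\times X$ lift paths with constant $K$. Let $y\in X$, $\rho>0$ and $o\in P\subset X$. Assume that $R[q]=P$ for every $q\in\bar B(y,2\rho)$, and that every point of $P$ is joined to $o$ by a path in $P$ of length at most $K\rho$. Then $R$ sends $\bar B(y,\rho)$ to $o$.
\end{lemma}

\begin{proof}
Let $\gamma:[a,b]\to X$ be $1$-Lipschitz and let $\sigma$ be a $K$-Lipschitz lift. Consider the components of $\gamma^{-1}(B(y,2\rho))$ that meet $\gamma^{-1}(\bar B(y,\rho))$. Each of them contains $a$ or $b$, or has length at least $2\rho$, so there are finitely many. Let $I$ be one of them, with closure $[t_0,t_1]$. On $[t_0,t_1]$ the path $\sigma$ lies in $P$, and any other path in $P$ is a lift as well.

If $t_0\notin I$, then $d(\gamma(t_0),y)=2\rho$. Hence every $t\in I$ with $\gamma(t)\in\bar B(y,\rho)$ satisfies $t\ge t_0+\rho$. In this case we redefine $\sigma$ on $[t_0,t_0+\rho]$ as a $K$-Lipschitz path in $P$ from $\sigma(t_0)$ to $o$. Symmetrically, if $t_1\notin I$, we redefine $\sigma$ on $[t_1-\rho,t_1]$ as a $K$-Lipschitz path in $P$ from $o$ to $\sigma(t_1)$. These two intervals have disjoint interiors, because $I$ meets $\gamma^{-1}(\bar B(y,\rho))$. On the rest of $I$ we put $\sigma:=o$. Doing so for every $I$ gives the required lift.
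\end{proof}

\begin{lemma}\label{lem:start}
Let $(Z,o)$ be a pointed compact geodesic space and let $\rho>0$.
\begin{enumerate}[label=(\alph*)]
\item $(Z,o)$ has property $\HH(1,\diam Z,\rho)$.
\item If every point is mapped to $o$ by an $L$-biLipschitz homeomorphism, then $(Z,o)$ has property $\HH(2L,4L\rho,\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $R=Z\times Z$ and the lifts that are constantly equal to $o$.

For (b), let $F$ be $L$-biLipschitz with $F(y)=o$. Put $Q:=\bar B(y,2\rho)$ and $P:=F(Q)$, and let $R$ be the union of the graph of $F$ with $Q\times P$. Paths are lifted by $F$ and $F^{-1}$. Every fiber of $R$ or $R^{-1}$ is a point, or $P$, or $Q$. Every point of $P$ is joined to $o$ in $P$ by a path of length at most $2L\rho$. Thus $R$ is a $(2L,4L\rho)$-correspondence, and Lemma~\ref{lem:freeze} applies.
\end{proof}

\section{Improving the correspondences}\label{sec:steps}

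This section contains the two halves of the inductive step. In Section~\ref{sub:thick} we divide the error by $K/16$, without changing the constant $K$, at the price of passing to a space of large dimension. In Section~\ref{sub:graph} we return to dimension one, at the price of multiplying the error by $3$.

\subsection{Thickening a graph}\label{sub:thick}

\begin{proposition}\label{prop:thick}
Let $K\ge16$, $r>0$, and let $N\ge2$ be an integer. Let $(X,o)$ be a pointed metric graph with polyhedral property $\HH(K,Kr,3r)$. Then there are a pointed compact geodesic space $(Y,\tilde o)$ with property $\HH(K,16r,r)$ and a $6r$-approximation $\pi:Y\to X$ with $\pi(\tilde o)=o$. Moreover, for every $x\in X$, the set $\pi^{-1}(x)$ contains $N$ points with mutual distances at least $4r$.
\end{proposition}

\begin{proof}
\textit{Step 1. Definition of $Y$.}
Let $S$ be the metric graph made of $N$ edges of length $2r$ with one common endpoint, and let $e_0,\dots,e_{N-1}$ be their other endpoints. Choose $y_1,\dots,y_m\in X$ such that the balls $\bar B(y_i,r)$ cover $X$. For each $i$, choose a polyhedral $(K,Kr)$-correspondence $R_i$ that sends $\bar B(y_i,3r)$ to $o$.

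We list each correspondence twice. Let $A:=\{1,\dots,m\}\times\{0,1\}$, and for $a=(i,c)\in A$ put
\[
R_a:=R_i,\qquad y_a:=y_i,\qquad V_a:=\bar B(y_i,3r),\qquad e_a:=e_c .
\]
Let $\bar A=\{\bar a:a\in A\}$ be a disjoint copy of $A$. Put $R_{\bar a}:=R_a^{-1}$, $e_{\bar a}:=e_a$ and $J:=A\cup\bar A$.

On $X\times S\times X^J$ consider the distance
\[
D\big((x,s,z),(x',s',z')\big):=\max\Big\{d(x,x'),\ d_S(s,s'),\ \frac1K\max_{j\in J}d(z_j,z_j')\Big\}.
\]
Let $Y$ be the set of points $(x,s,z)$ such that
\begin{enumerate}[label=(Y\arabic*)]
\item\label{Y1} $(x,z_j)\in R_j$ for every $j\in J$;
\item\label{Y2} for every $a\in A$, if $x\in B(y_a,3r)$ and $s\ne e_a$, then $z_a=o$.
\end{enumerate}
We endow $Y$ with the length distance $d_Y\ge D$ induced by $D$, and we put $\pi(x,s,z):=x$. A path in $Y$ is $L$-Lipschitz for $d_Y$ if and only if it is so for $D$. This means that $x$ and $s$ are $L$-Lipschitz along it, and that all the $z_j$ are $KL$-Lipschitz.

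We call $z\in X^J$ \emph{standard over $x$} if \ref{Y1} holds and $z_a=o$ for every $a\in A$ with $x\in V_a$. In this case $(x,s,z)\in Y$ for every $s\in S$. By the choice of the $R_i$, every $L$-Lipschitz path $\gamma$ in $X$ has a \emph{standard lift}. By this we mean a path $\zeta$ in $X^J$ with $KL$-Lipschitz components such that $\zeta(t)$ is standard over $\gamma(t)$ for all $t$.

We will use the following move.
\begin{enumerate}[label=(M)]
\item\label{M} Let $(x,s,z)\in Y$, let $z'$ be standard over $x$, and let $J'\subset J$. Then the coordinates $z_l$ with $l\in J'$ can be changed to $z_l'$ along a path in $Y$ of length at most $r$, on which all other coordinates are constant.
\end{enumerate}
Indeed, move all these coordinates simultaneously, each within its fiber $R_l[x]$, in time $r$ and with speed at most $K$. Keep $z_l$ constant if $z_l=z_l'$. If \ref{Y2} imposes a condition on $z_a$ at $(x,s)$, then $z_a=o=z_a'$, so this coordinate does not move. Thus the path stays in $Y$.

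\smallskip
\textit{Step 2. The metric properties of $Y$.}
Let $p=(x,s,z)$ and $p'=(x',s',z')$ be points of $Y$. Take a unit-speed geodesic $\gamma$ from $x$ to $x'$ and a standard lift $\zeta$. By \ref{M}, we can change $z$ to the initial value of $\zeta$. Then we move $s$ to $s'$, which costs at most $4r$. Next we follow $(\gamma,s',\zeta)$, and we reach $p'$ by reversing a move \ref{M}. Hence
\[
d(x,x')\le d_Y(p,p')\le d(x,x')+6r .
\]
If $z$ is standard over $x$, the $N$ points $(x,e_c,z)$ belong to $\pi^{-1}(x)$ and have mutual distances at least $4r$. In particular, $\pi$ is onto and is a $6r$-approximation.

The set $Y$ is polyhedral. Each product of segments contained in $Y$ is the image of a Euclidean box under a map that is Lipschitz for $D$, and hence for $d_Y$, because the box is convex. So $(Y,d_Y)$ is a compact length space, and therefore it is geodesic.

\smallskip
\textit{Step 3. Prescribing one coordinate.}
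For $j\in J$, endow $R_j$ with the distance $\max\{d(x,x'),d(z,z')/K\}$, and define the $1$-Lipschitz map
\[
\pi_j:Y\to R_j,\qquad \pi_j(x,s,z):=(x,z_j).
\]

\textit{Claim 1.} Every $L$-Lipschitz path $(\gamma,\sigma)$ in $R_j$ is the image under $\pi_j$ of an $L$-Lipschitz path in $Y$.

Take a standard lift $\zeta$ of $\gamma$, replace its $j$-th component by $\sigma$, and take $s$ constantly equal to $e_j$. Condition \ref{Y2} holds for $a\ne j$ because $\zeta$ is standard. If $j\in A$, it holds for $a=j$ because $s=e_j$.

\textit{Claim 2.} If $E\subset R_j$ has inner diameter at most $\ell$, then $\pi_j^{-1}(E)$ has inner diameter at most $\ell+10r$.

Let $p,p'\in\pi_j^{-1}(E)$. Join $\pi_j(p)$ to $\pi_j(p')$ in $E$ by a path of length at most $\ell$, and lift it as in the proof of Claim 1. It is enough to join $p=(x,s,z)$ to the initial point of the lift by a path of length at most $5r$ on which $\pi_j$ is constant, since the same argument applies to $p'$.

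First use \ref{M} with $J'=J\setminus\{j\}$. Then move $s$ to $e_j$, which costs at most $4r$. During the second move, \ref{Y2} holds for $a\ne j$ because these coordinates have standard values. Suppose that $j\in A$ and that the second move is not trivial, so that $s\neq e_j$. Since $p\in Y$, we have $x\notin B(y_j,3r)$ or $z_j=o$. Thus \ref{Y2} holds for $a=j$ as well, and Claim 2 follows.

\smallskip
\textit{Step 4. The new correspondences.}
Let $\iota(x,z):=(z,x)$, and fix $a\in A$. The map $\iota$ is a $K$-biLipschitz bijection from $R_a$ onto $R_{\bar a}$. Since $V_a\times\{o\}\subset R_a$, we can define
\[
Q_a:=\pi_a^{-1}\big(V_a\times\{o\}\big),\qquad P_a:=\pi_{\bar a}^{-1}\big(\{o\}\times V_a\big),
\]
and
\[
\tilde R_a:=\big\{(q,p)\in Y\times Y:\ \pi_{\bar a}(p)=\iota(\pi_a(q))\big\}\ \cup\ (Q_a\times P_a).
\]

If $q(t)$ is a $1$-Lipschitz path in $Y$, then $\iota(\pi_a(q(t)))$ is a $K$-Lipschitz path in $R_{\bar a}$. By Claim 1, it equals $\pi_{\bar a}(p(t))$ for a $K$-Lipschitz path $p(t)$ in $Y$. So $\tilde R_a$ lifts paths with constant $K$. Exchanging $a$ and $\bar a$ gives the same for $\tilde R_a^{-1}$.

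The fiber $\tilde R_a[q]$ equals $P_a$ if $q\in Q_a$, and otherwise it is the preimage of a point under $\pi_{\bar a}$. Likewise, a fiber of $\tilde R_a^{-1}$ is either $Q_a$ or the preimage of a point under $\pi_a$. The sets $V_a\times\{o\}$ and $\{o\}\times V_a$ have inner diameter at most $6r$. By Claim 2, all the fibers have inner diameter at most $16r$. Thus $\tilde R_a$ is a $(K,16r)$-correspondence.

\smallskip
\textit{Step 5. Sending every ball to the base point.}
Take $z$ standard over $o$, and replace $z_{\bar a}$ by $y_a$ for every $a\in A$. Since $(o,y_a)\in R_{\bar a}$, the result is still standard over $o$. Put $\tilde o:=(o,e_0,z)$. Then $\tilde o\in P_a$ for every $a\in A$.

Now let $y\in Y$ be arbitrary, and let $x$ and $s$ be its first two coordinates. Choose $i$ with $d(x,y_i)\le r$. Since $d_S(e_0,e_1)=4r$, we can choose $c\in\{0,1\}$ with $d_S(s,e_c)\ge2r$. Put $a:=(i,c)$. Every point $(x',s',z')$ of the open ball $B(y,2r)$ satisfies $x'\in B(y_a,3r)$ and $s'\ne e_a$. By \ref{Y2}, it belongs to $Q_a$. As $Q_a$ is closed, we get $\bar B(y,2r)\subset Q_a$.

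Hence $\tilde R_a[q]=P_a$ for all $q\in\bar B(y,2r)$. The set $P_a$ contains $\tilde o$ and has inner diameter at most $16r\le Kr$. By Lemma~\ref{lem:freeze}, $\tilde R_a$ sends $\bar B(y,r)$ to $\tilde o$.
\end{proof}

\subsection{Returning to a graph}\label{sub:graph}

\begin{proposition}\label{prop:graph}
Let $(Y,o)$ be a pointed compact geodesic space with property $\HH(K,\eta,\rho)$, where $\eta,\rho>0$, and let $\varepsilon>0$. Then there are a pointed metric graph $G$ with polyhedral property $\HH(K+\varepsilon,3\eta,\rho/2)$ and an $\varepsilon$-approximation $\pi:G\to Y$ that preserves the base points.
\end{proposition}

\begin{proof}
Let $0<\delta\le1$ be small, and put
\[
\tau:=\frac{\delta}{2K},\qquad \kappa:=\frac{\delta\tau}2,\qquad \xi:=(4+\diam Y)\delta,\qquad\theta:=\xi+(K+3)\delta .
\]
All these numbers tend to $0$ with $\delta$, and $K\tau+2\kappa\le\delta$.

The vertices of $G$ form a finite $\kappa$-dense subset of $Y$ containing $o$, which is the base point of $G$. Distinct vertices $u,v$ are joined by an edge of length $d_Y(u,v)$ whenever $d_Y(u,v)\le\delta$. The map $\pi$ fixes the vertices and sends each edge to a geodesic, so it is $1$-Lipschitz. For $y\in Y$, let $\nu(y)$ be a vertex nearest to $y$.

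\smallskip
\textit{Step 1. Shadows.}
Let $\sigma:[a,b]\to Y$ be $K$-Lipschitz, and extend it by $\sigma(b)$ for $t>b$. Put $t_i:=a+i\tau$. Consecutive vertices $\nu(\sigma(t_i))$ are at distance at most $K\tau+2\kappa$ in $Y$, so they are equal or adjacent. The \emph{shadow} $\hat\sigma$ is the path that equals $\nu(\sigma(t_i))$ at time $t_i$ and runs along the edges at constant speed in between. It is $(K+\delta)$-Lipschitz, and
\begin{equation}\label{eq:shadow}
d_Y(\pi\hat\sigma(t),\sigma(t))\le\delta+\kappa+K\tau\le2\delta .
\end{equation}
We apply this to a path of length $\ell$ from $z$ to $z'$, parametrized with speed $K$. Its shadow reaches $\nu(z')$ from $\nu(z)$ in time at most $\ell/K+\tau$, and so has length at most
\begin{equation}\label{eq:length}
(1+\delta)\ell+\delta .
\end{equation}
In particular, $G$ is connected. Every point of $G$ is within $\delta/2$ of a vertex, so \eqref{eq:length} gives
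\[
d_G(u,v)\le d_Y(\pi u,\pi v)+\xi,\qquad\text{for all $u,v\in G$}.
\]
Thus $\pi$ is an $\varepsilon$-approximation for small $\delta$. Moreover, for $v\in G$ and $z\in Y$,
\begin{equation}\label{eq:theta}
d_Y(\pi v,z)\le(K+2)\delta\quad\Longrightarrow\quad d_G(v,\nu(z))\le\theta .
\end{equation}

\smallskip
\textit{Step 2. Lifts.}
Given a $(K,\eta)$-correspondence $R$ on $Y$, define
\[
\hat R:=\bigcup_{(y,z)\in R}\bar B(\nu(y),\theta)\times\bar B(\nu(z),\theta)\ \subset G\times G .
\]
Only finitely many different sets occur in the union, so $\hat R$ is polyhedral. The construction commutes with taking inverses. Hence it is enough to study the lifts and the fibers of $\hat R$.

Let $\gamma$ be a $1$-Lipschitz path in $G$, and let $\sigma$ be a $K$-Lipschitz lift of $\pi\gamma$ through $R$. By \eqref{eq:shadow} and \eqref{eq:theta}, the shadow $\hat\sigma$ is a lift of $\gamma$ through $\hat R$. So $\hat R$ lifts paths with constant $K+\delta$.

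Suppose that $u\in G$, that $R$ sends $\bar B(\pi u,\rho)$ to $o$, and that $\sigma$ is chosen accordingly. Take $\delta$ so small that $\tau\le\rho/2$. If $\gamma(t)\in\bar B(u,\rho/2)$, then $\sigma(t')=o$ for all $t'\ge a$ with $|t'-t|\le\tau$. Hence $\hat\sigma(t)=o$. Thus $\hat R$ sends $\bar B(u,\rho/2)$ to $o$.

\smallskip
\textit{Step 3. Fibers.}
Fix $u\in G$. Call $y\in Y$ \emph{admissible} if $d_G(\nu(y),u)\le\theta$, and let $W$ be the union of the fibers $R[y]$ over all admissible $y$. Then
\[
\hat R[u]=\bigcup_{z\in W}\bar B(\nu(z),\theta).
\]
Let $z\in R[y]$ and $z'\in R[y']$, with $y,y'$ admissible. Follow geodesics of $G$ from $\nu(y)$ and from $\nu(y')$ to $u$. The last vertices on these two geodesics are equal or adjacent. We obtain a chain of vertices $\nu(y)=u_0,\dots,u_n=\nu(y')$ in $\bar B(u,\theta)$, with consecutive ones equal or adjacent, of total length at most $2\theta+\delta$.

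The broken geodesic in $Y$ with nodes $y,u_0,\dots,u_n,y'$ has length at most $2\theta+3\delta$. Its nodes are admissible, and its pieces have length at most $\delta$. Parametrize it by arc length and take a $K$-Lipschitz lift through $R$. This lift lies in $W$ over the nodes, so each of its points is within $K\delta$ of a point of $W$. Complete it by paths in $R[y]$ and in $R[y']$. We get a path from $z$ to $z'$ with the same property and with length at most
\[
\ell:=2\eta+K(2\theta+3\delta).
\]
By \eqref{eq:shadow} and \eqref{eq:theta}, its shadow lies in $\hat R[u]$. By \eqref{eq:length}, the inner diameter of $\hat R[u]$ is therefore at most $(1+\delta)\ell+\delta+2\theta$. This bound does not depend on $R$ or $u$, and it tends to $2\eta$ as $\delta\to0$. For small $\delta$ it is at most $3\eta$, and also $\delta\le\varepsilon$.
\end{proof}

\section{The limit space}\label{sec:limits}

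In Section~\ref{sub:iteration} we alternate the two constructions of Section~\ref{sec:steps}. In Section~\ref{sub:inverse} we study the inverse limit of the resulting graphs, and we prove Theorem~\ref{thm:main}. Throughout this section, $Z$, $h$, $K$ and $\varepsilon$ are as in that theorem. Replacing $h(t)$ by $\min\{h(t),e^{-1/t}\}$, we may assume that $h(t)\le e^{-1/t}$.

\subsection{The sequence of graphs}\label{sub:iteration}

For $k\ge0$ put
\[
r_k:=\frac{3K\varepsilon}{25(K-1)}\,6^{-k},\qquad K_k:=K-2^{-k},\qquad\delta_k:=\min\Big\{\frac{r_k}{10},2^{-k-1}\Big\},
\]
and choose integers $N_k\ge2$ with $N_k\ge1/h(2r_{k+1})$. Notice that $8r_0<\varepsilon$ and $K_k\ge299$.

\begin{lemma}\label{lem:sequence}
There are pointed metric graphs $(X_k,d_k,o_k)$ and maps $\varphi_k:X_{k+1}\to X_k$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item $(X_k,o_k)$ has polyhedral property $\HH(K_k,K_kr_k,3r_k)$.
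\item $\varphi_k$ is a $(6r_k+\delta_k)$-approximation.
\item For every $x\in X_k$ there are $N_k$ points of $X_{k+1}$, with mutual distances at least $3r_k$, whose images under $\varphi_k$ lie in $\bar B(x,\delta_k)$.
\item There is an $(\varepsilon-8r_0)$-approximation $X_0\to Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that, for a suitable base point, $Z$ has property
\[
\HH\big(K-2,\ (K-1)r_0/3,\ 6r_0\big).
\]
If $\varepsilon\ge25\diam(Z)/K$, then $\diam Z\le(K-1)r_0/3$, and we use Lemma~\ref{lem:start}(a). If $Z$ is $L$-homogeneous with $L=K/300$, we use Lemma~\ref{lem:start}(b) with $\rho=6r_0$, since $2L\le K-2$ and $24L\le(K-1)/3$. Proposition~\ref{prop:graph}, with tolerance $\min\{1,\varepsilon-8r_0\}$, now gives $X_0$ satisfying (a) and (d).

Given $X_k$, apply Proposition~\ref{prop:thick} with $K_k$, $r_k$ and $N_k$. We obtain a space $Y_k$ with property $\HH(K_k,16r_k,r_k)$. Then apply Proposition~\ref{prop:graph} to $Y_k$ with tolerance $\delta_k$. We obtain a graph $X_{k+1}$ with polyhedral property $\HH(K_{k+1},48r_k,r_k/2)$. Since
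\[
48r_k=288\,r_{k+1}\le K_{k+1}r_{k+1},\qquad r_k/2=3r_{k+1},
\]
item (a) holds for $k+1$.

Let $\varphi_k$ be the composition $X_{k+1}\to Y_k\to X_k$, so that (b) holds. For (c), take the $N_k$ points of $Y_k$ over $x$ given by Proposition~\ref{prop:thick}. Choose points of $X_{k+1}$ whose images in $Y_k$ are within $\delta_k$ of them. Their mutual distances are at least $4r_k-2\delta_k\ge3r_k$.
\end{proof}

\subsection{The inverse limit}\label{sub:inverse}

Let
\[
X:=\Big\{(x_k)_k\in\prod_{k\ge0}X_k:\ \varphi_k(x_{k+1})=x_k\text{ for all }k\Big\},
\]
with projections $p_k:X\to X_k$, and put $d(x,x'):=\sup_kd_k(p_kx,p_kx')$. The terms of the supremum are nondecreasing in $k$. By Lemma~\ref{lem:sequence}(b),
\begin{equation}\label{eq:tail}
d_k(p_kx,p_kx')\le d(x,x')\le d_k(p_kx,p_kx')+8r_k .
\end{equation}
Thus $d$ is a distance that is continuous for the compact product topology, and so it induces this topology.

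The maps $\varphi_k$ need not be onto, so we use approximate sequences. Let $x_l\in X_l$, for $l\ge k$, satisfy $d_l(\varphi_l(x_{l+1}),x_l)\le\delta_l$. For each fixed $m$, the images of the points $x_l$ in $X_m$ form a Cauchy sequence. The limits define a point $x\in X$ with
\begin{equation}\label{eq:thread}
d_l(p_lx,x_l)\le\sum_{i\ge l}\delta_i\le r_l/8,\qquad\text{for all $l\ge k$}.
\end{equation}
By Lemma~\ref{lem:sequence}(c), every point of $X_k$ is the first term of such a sequence. Hence $p_k$ is an $8r_k$-approximation.

We need two classical facts from topology.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If, for every $\delta>0$, a compact metric space has a continuous map to a finite graph whose fibers have diameter less than $\delta$, then its topological dimension is at most one, see \cite[Section 1.10]{Eng}.
\item\label{T2} (Anderson \cite{And}.) A compact, connected, locally connected metric space of topological dimension one, on which the homeomorphisms act transitively, is a circle or the Menger curve.
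\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x,x'\in X$. Take a midpoint of $p_kx$ and $p_kx'$ in $X_k$, and approximate it by \eqref{eq:thread}. By \eqref{eq:tail}, we find a point of $X$ at distance at most $d(x,x')/2+9r_k$ from both $x$ and $x'$. By compactness $X$ has midpoints, so it is geodesic.

\textit{Item (i).} The graphs $X_k$ converge to $X$ in the Gromov--Hausdorff topology. They have property $\HH(K,Kr_k,0)$, and $r_k\to0$. By Lemma~\ref{lem:closed}, $X$ is $K$-homogeneous.

\textit{Item (iii).} For every $k$ and every point of $X_k$, enumerate the $N_k$ points given by Lemma~\ref{lem:sequence}(c). Fix $x_0\in X_0$. Each element $(i_k)_k$ of $\Omega:=\prod_k\{1,\dots,N_k\}$ determines a sequence $(x_k)_k$, in which $x_{k+1}$ is the $i_k$-th point associated with $x_k$. By \eqref{eq:thread} it also determines a point of $X$. The resulting map $\Omega\to X$ is continuous, by \eqref{eq:tail} and \eqref{eq:thread}. If two elements of $\Omega$ first differ at the index $k$, their images are at distance at least $3r_k-r_{k+1}/4\ge2r_k$.

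Let $\mu$ be the image of the uniform product measure on $\Omega$. A closed set $E$ with $\diam E<2r_k$ has $\mu(E)\le(N_0\cdots N_k)^{-1}$. In particular $\mu$ has no atoms. If moreover $\diam E\ge2r_{k+1}$, then
\[
\mu(E)\le 1/N_k\le h(2r_{k+1})\le h(\diam E).
\]
It follows that $\mathcal H^h(X)\ge1$. Since $h(t)\le e^{-1/t}$, the Hausdorff dimension of $X$ is infinite. By item (i) and compactness, $X$ is covered by finitely many biLipschitz images of any nonempty open set. Hence every such set has infinite Hausdorff dimension, and so it is not doubling.

\textit{Item (ii).} The space $X$ is geodesic and has more than one point. So it is connected, locally connected, and of topological dimension at least one. By \eqref{eq:tail} and \ref{T1}, its dimension is one. A circle with a compatible geodesic distance is covered by finitely many geodesic arcs, so it has Hausdorff dimension one. Thus $X$ is not a circle, by item (iii). By item (i) and \ref{T2}, $X$ is the Menger curve.

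\textit{Item (iv).} Compose the $8r_0$-approximation $p_0$ with the map in Lemma~\ref{lem:sequence}(d).
\end{proof}

\section{Examples and consequences}\label{sec:examples}

In Section~\ref{sub:CC} we prove Theorem~\ref{thm:closure} and apply it to Carnot-Carath\'eodory structures. In Section~\ref{sub:top} we prove Theorem~\ref{thm:types}, we show that no countable list of models describes the examples, and we state the questions that remain.

\subsection{Carnot-Carath\'eodory spaces as limits}\label{sub:CC}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
For the first assertion, apply Theorem~\ref{thm:main} with $\varepsilon\to0$ and $K\ge\max\{300,25\diam(Z)/\varepsilon\}$. If $Z$ is biLipschitz homogeneous, then it is $L$-homogeneous for some $L$, by Lemma~\ref{lem:baire}. In this case Theorem~\ref{thm:main} applies with $K=300L$ and every $\varepsilon>0$. If $Z$ is isometrically homogeneous, we can take $L=1$.

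Conversely, a compact geodesic $K$-homogeneous space has property $\HH(K,0,0)$, as the graphs of its homeomorphisms show. By Lemma~\ref{lem:closed}, a limit of such spaces is $K$-homogeneous.
\end{proof}

We use the terminology of \cite{ALN} in the next statement.

\begin{corollary}\label{cor:CC}
Let $M$ be a compact connected manifold, endowed with the Carnot-Carath\'eodory distance of an essentially non-holonomic Lipschitz-vector-field structure and a continuously varying norm. Then $M$ is a Gromov--Hausdorff limit of biLipschitz homogeneous geodesic Menger curves. If $M$ is a Lie group and the distance is left-invariant, these curves can be taken $300$-homogeneous.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.4(i)--(ii)]{ALN}, the distance is finite and induces the manifold topology. It is a length distance, so $M$ is a compact geodesic space. Now apply Theorem~\ref{thm:closure}.
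\end{proof}

\subsection{Topological and biLipschitz types}\label{sub:top}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
A compact geodesic space is connected and locally connected. So the condition in the first assertion is necessary, by \ref{T2}. It is sufficient by the example of the round circle and by Theorem~\ref{thm:main}.

Let $X$ be a $300$-homogeneous geodesic Menger curve, and let $\mathbb T^{n-1}$ be a flat torus. With the maximum distance, $X\times\mathbb T^{n-1}$ is geodesic and $300$-homogeneous. Its topological dimension is at most $n$ by the product inequality, and at least $n$ because it contains an $n$-cube. It retracts onto $X$, and the Menger curve is not locally contractible. Hence the product is not locally contractible.
\end{proof}

\begin{corollary}\label{cor:many}
Let $(W_m)_{m\ge1}$ be compact metric spaces. There is a $300$-homogeneous geodesic Menger curve that is not a Lipschitz image of a subset of any $W_m$. In particular, such curves form uncountably many biLipschitz classes.
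\end{corollary}

\begin{proof}
For $0<t\le1$, let $n(t)$ be the least integer such that each $W_m$ with $m\le1/t$ can be covered by $n(t)$ sets of diameter at most $t^2$. Put $h(t):=t/n(t)$ for $t\le1$, and $h(t):=h(1)$ for $t>1$. This is a gauge.

For small $t$, a given Lipschitz image of a subset of $W_m$ is covered by $n(t)$ sets of diameter at most $t$. Hence it has zero $\mathcal H^h$-measure. Theorem~\ref{thm:main}, with $Z$ a point and $K=300$, gives a curve of positive $\mathcal H^h$-measure.
\end{proof}

\begin{remark}[Remaining questions]\label{rem:open}
The number of coordinates in Proposition~\ref{prop:thick} is unbounded along the iteration, and the proof needs $K$ to be large. We therefore leave the following questions unanswered.
\begin{enumerate}
\item Is every compact, doubling, biLipschitz homogeneous geodesic space a manifold?
\item Is every compact biLipschitz homogeneous geodesic manifold of dimension at least three doubling?
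\item Is there a $K$-homogeneous geodesic Menger curve for every $K>1$? For $K=1$ there is none, by \cite{MZ}.
\end{enumerate}
\end{remark}

\appendix

\section{Two compactness lemmas}

The first lemma turns approximate homogeneity into exact homogeneity in the limit.

\begin{lemma}\label{lem:closed}
Let $(X_k,o_k)$ be pointed compact geodesic spaces with property $\HH(K,\eta_k,0)$, where $\eta_k\to0$. If $X_k$ converges to a compact metric space $X$ in the Gromov--Hausdorff topology, then $X$ is $K$-homogeneous.
\end{lemma}

\begin{proof}
Choose $\varepsilon_k\to0$ and maps $f_k:X\to X_k$ that have $\varepsilon_k$-dense image and change distances by at most $\varepsilon_k$. Choose $o_k'\in X$ with $d(f_k(o_k'),o_k)\le\varepsilon_k$. After passing to a subsequence, $o_k'\to o$.

Fix $y\in X$, and let $R_k$ be a $(K,\eta_k)$-correspondence containing $(f_k(y),o_k)$. Let $T_k\subset X\times X$ be the closure of the set of pairs $(x,z)$ for which there is $(u,v)\in R_k$ with $d(f_k(x),u)\le\varepsilon_k$ and $d(f_k(z),v)\le\varepsilon_k$. Both projections of $T_k$ are onto, and $(y,o_k')\in T_k$. By \eqref{eq:coarse}, any $(x,z),(x',z')\in T_k$ satisfy
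\[
d(z,z')\le K\,d(x,x')+2\eta_k+3(K+1)\varepsilon_k,
\]
and the same inequality with the roles of the two coordinates exchanged.

A subsequence of the $T_k$ converges in the Hausdorff distance to a compact set $T$. Both projections of $T$ are onto, $(y,o)\in T$, and the two inequalities hold on $T$ with no additive term. Hence $T$ is the graph of a $K$-biLipschitz homeomorphism that maps $y$ to $o$.
\end{proof}

The second lemma is known, see \cite{Hoh,LDd}. We include its short proof.

\begin{lemma}\label{lem:baire}
A compact biLipschitz homogeneous metric space $X$ is $K$-homogeneous for some $K$.
\end{lemma}

\begin{proof}
Fix $o\in X$. For $m\in\N$, let $A_m$ be the set of points that are mapped to $o$ by an $m$-biLipschitz homeomorphism. These sets cover $X$, and they are closed by the Ascoli--Arzel\`a Theorem. By Baire's Theorem, some $A_m$ contains a nonempty open set $U$. Finitely many images of $U$ under biLipschitz homeomorphisms cover $X$. If $L$ bounds their constants, then $X$ is $mL$-homogeneous.
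\end{proof}

\end{document}
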